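\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rm}{R_{\mathrm m}}
\newcommand{\Pm}{P_{\mathrm m}}
\newcommand{\Pg}{P_{\mathrm{good}}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\mf}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Cost of Black-box Testing Liveness Properties}
\author{Claude}
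\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A black-box testing strategy restarts an unknown, partially observable Markov chain until it settles on an infinite run that violates a given $\omega$-regular specification. Its cost is the expected number of steps up to the last restart. For each $c$, Esparza and Grande gave a strategy of cost $O((\Rm/\Pm)^{1+1/c}+\Pg^{-c-1})$, where $\Rm$ and $\Pm$ are the progress radius and progress probability and $\Pg$ is the probability of a violation. We replace $\Rm/\Pm$ by two expected hitting times, which can be exponentially smaller, and determine exactly which monotone doubling bounds in these times and $1/\Pg$ are achievable. In terms of the hitting time $T$ from the initial state, the optimal cost is $(T/\Pg)^{\varphi}$, where $\varphi$ is the golden ratio. We also give one deterministic strategy that meets the earlier bounds for all $c$ at once and has cost $O(\Lambda\log\Lambda)$ for $\Lambda=\Rm/(\Pm\Pg)$. This improves on $O(\Lambda^{3/2})$ and is optimal. The optimality results hold even against randomised strategies that see the states.
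\end{abstract}

\section{Introduction}

When a system can be executed but not inspected, the way to show that it is faulty is to make it exhibit a fault. For a liveness property the fault is an infinite run, and no finite prefix tells the tester whether the current run is one. The tester can only decide, step by step, whether to let the run go on or to restart.

Esparza and Grande \cite{EG23} proved that this is enough for finite-state probabilistic systems. Let $L$ be an $\omega$-regular set of violations with probability $\Pg>0$. Their strategies $\mathfrak S[f]$ know nothing about the system, yet with probability one (w.p.1) they restart finitely often and end with a run in $L$. For $f(n)=n^c$, the number $S$ of steps up to the last restart satisfies
\begin{equation}\label{eq:EG}
\E[S]=O_c\big((\Rm/\Pm)^{1+1/c}+\Pg^{-c-1}\big).
\end{equation}
Here $\Rm$ steps suffice, from any state, to make progress towards a good or bad run with probability $\Pm$. A tester who knows these parameters pays only $O(\Lambda)$, where $\Lambda=\Rm/(\Pm\Pg)$. For each $c$, the bound \eqref{eq:EG} is shown in \cite{EG23} to be optimal on one family of chains, which has $\Rm/\Pm=\Pg^{-c}$. Away from this curve it exceeds $\Lambda$ polynomially. As a function of $\Lambda$ it is at best $O(\Lambda^{3/2})$, for $c=2$.

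We ask which bounds are achievable over the whole range of parameters. We measure the time a run needs to enter a bottom component and to produce evidence of the type of that component. Roughly, $T$ is the expectation of this time from the initial state, and $H$ is its expectation from the worst state. We have $T\le H\le 3\Rm/\Pm$, and both gaps can be exponential. Put $N=\lceil1/\Pg\rceil$.

Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition for a monotone doubling function $F(T,H,N)$ to bound the cost of some strategy. The condition is sufficient for every $\omega$-regular $L$. It is necessary whenever $L$ is neither open nor closed after some first letter, as is the case for ``infinitely often $p$'' and ``eventually always $p$''. For these languages we obtain the following.
\begin{itemize}
\item Some strategy has cost $O((TN)^\varphi)$, where $\varphi=(1+\sqrt5)/2$, and none has cost $o((TN)^\varphi)$ (Corollary~\ref{cor:golden}).
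\item For $\alpha,\beta>1$, one strategy can guarantee both $O((TN)^\alpha)$ and $O((HN)^\beta)$ if and only if $(\alpha-1)\min\{\alpha,\beta\}\ge1$ (Corollary~\ref{cor:tradeoff}).
\end{itemize}
We also find the optimal dependence on $\Lambda$.
\begin{itemize}
\item For every $\omega$-regular $L$, one strategy has cost $O(H+TN\log(2TN))$, hence $O(\Lambda\log(2\Lambda))$, and also satisfies \eqref{eq:EG} for every $c$ (Theorem~\ref{thm:nearlinear}).
\item Already for ``infinitely often $p$'', no strategy has cost $o(\Lambda\log\Lambda)$ (Theorem~\ref{thm:loglower}), and no choice of $f$ gives $\mathfrak S[f]$ cost $O(\Lambda^{1.36})$ (Proposition~\ref{prop:oblivious}).
\end{itemize}

\begin{example}
Here is an informal account of the golden ratio. Let $L$ consist of the words over $\{+,-\}$ with infinitely many $+$, and suppose a strategy has cost $(TN)^\alpha$. A first system shows $+$ forever with probability $1/n$, and otherwise $-$ forever. The strategy must commit to a $+$ run within about $t=n^\alpha$ steps. In a second system the $+$ runs are decoys that switch to $-$ after $tn$ steps, while half of the $-$ runs switch to $+$ after somewhat more than $t$ steps. Decoys are rare, so here $TN$ is of order $t$. The strategy cannot tell the systems apart before it commits, so it follows a decoy for $tn$ steps. Hence $t^\alpha\gtrsim tn$, that is, $\alpha^2\ge\alpha+1$.
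\end{example}

\smallskip\noindent\textbf{Related work.}
The problem was introduced for fully observable chains by Esparza, Kiefer, K\v{r}et\'insk\'y and Weininger \cite{EKKW21}. The closest work is \cite{EG23}, from which we take the model, the reduction to Rabin markers, and the idea of judging a path by its second half. Esparza and Fischer \cite{EF25} study monitors for stochastic systems whose predictions are eventually correct.

For Las Vegas algorithms, Luby, Sinclair and Zuckerman \cite{LSZ93} showed that a fixed sequence of cutoffs loses only a logarithmic factor, and that this loss is unavoidable. Kirkpatrick \cite{Kir09} studied the related hyperbolic dovetailing, and Scaman \cite{Sca23} refined the logarithmic factor by mixing schedules with summable weights. The schedule of Theorem~\ref{thm:nearlinear} uses these allocations. The counting in Case~1 of Section~\ref{sec:lower} and in Theorem~\ref{thm:loglower} follows the idea of the lower bound of \cite{LSZ93}. A Las Vegas algorithm, however, announces its success, so a run never costs more than its cutoff. In our setting a run can look like a violation for a long time and then fail. Such runs cause the golden ratio and the trade-off above, and they are the reason why substituting the sequence of \cite{LSZ93} for $f$ does not give a near-linear bound.

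\smallskip\noindent\textbf{Structure of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:problem} fix notation and recall the problem. Section~\ref{sec:strategy} defines our strategies and the parameters $T$ and $H$, and proves correctness. Section~\ref{sec:quant} proves the characterisation and the other bounds. Three proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\textbf{Markov chains.}
A \emph{chain} $\Mc$ is a finite Markov chain with an initial state $s_{in}$ in which each state carries an observation from a finite alphabet $\Sigma$. We discard unreachable states. The \emph{length} of a path $s_0\dots s_j$ is $j$. W.p.1 a run enters a bottom strongly connected component (BSCC) and visits each of its states infinitely often \cite[Thm.~10.27]{BK08}. We write $\E_s$ for the expectation when the chain starts in $s$. Logarithms are to base $2$.

\medskip\noindent\textbf{Rabin automata.}
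Fix an $\omega$-regular language $L\subseteq\Sigma^\omega$ and a deterministic Rabin automaton $\Ac$ for it. We describe the acceptance condition by placing \emph{markers} $\me_1,\mf_1,\dots,\me_k,\mf_k$ on the states. A run accepts if, for some $i$, it sees $\me_i$ infinitely often and $\mf_i$ finitely often. The product $\Mc\otimes\Ac$ pairs the current state of $\Mc$ with the state reached by $\Ac$ on the observations so far, and inherits the markers. A tester can compute these markers by simulating $\Ac$. \emph{All BSCCs and parameters below are those of the product.} If the observations are themselves sets of markers and $L$ is the acceptance condition (the \emph{Rabin language} $\mathcal R_k$), we let $\Ac$ store the last letter, so that the product is $\Mc$.

A finite path or a BSCC is \emph{$i$-good} if it contains $\me_i$ but not $\mf_i$. It is \emph{good} if it is $i$-good for some $i$, and \emph{bad} otherwise. An infinite run is good or bad according to the BSCC it enters. Up to a null set, the good runs are those whose observation lies in $L$. Their probability is $\Pg$.

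\medskip\noindent\textbf{Mixed languages.}
We give $\Sigma^\omega$ the product topology. The first observation of a chain is not random, so we treat first letters separately. We call $L$ \emph{mixed} if $L\cap a\Sigma^\omega$ is neither open nor closed for some $a\in\Sigma$. Every prefix-independent language other than $\emptyset$ and $\Sigma^\omega$ is mixed, in particular every $\mathcal R_k$.

\section{The black-box testing problem}\label{sec:problem}

In each \emph{step} a strategy either continues, and the chain takes a transition, or restarts, and the chain and $\Ac$ are reset. The choice may depend on all earlier observations and choices. A \emph{randomised} strategy may also toss coins. Let $S$ be the number of steps up to and including the last restart, with $S=0$ if there is no restart and $S=\infty$ if there are infinitely many.

\begin{definition}[\cite{EG23}]
A strategy is a \emph{testing strategy} for $L$ if, on every chain with $\Pg>0$, w.p.1 $S$ is finite and the observation of the last run lies in $L$. Its \emph{cost} on the chain is $\E[S]$.
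\end{definition}

The \emph{verdict at time $j\ge1$} of a run $s_0s_1\dots$ is \emph{positive} if the path $s_{\lceil j/2\rceil}\dots s_j$ is good, and \emph{negative} otherwise. For $f\colon\mathbb N\to\Np$, the strategy $\mathfrak S[f]$ of \cite{EG23} behaves as follows: after $n$ restarts, it restarts at the first positive multiple of $2f(n)$ at which the verdict is negative.

\section{Black-box strategies with budgets}\label{sec:strategy}

We describe the strategies in Section~\ref{sec:thestrategy}, introduce the parameters in Section~\ref{sec:params}, and prove correctness in Section~\ref{sec:correct}.

\subsection{The strategy}\label{sec:thestrategy}

A \emph{trial of patience $t\in\Np$} executes a fresh run and restarts at the first time $j\ge64t$ with a negative verdict. If there is such a time, the trial \emph{fails} and its \emph{excess} is $j-64t$. Otherwise it \emph{succeeds}, and we define its excess to be $0$.

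\begin{definition}
A \emph{schedule} with constant $K\ge1$ consists of
\begin{itemize}
\item a nondecreasing \emph{budget} $b\colon\Np\to\mathbb R$ with $b(n)\ge n$ and $b(2n)\le Kb(n)$, and
\item for each $n$, integers $a_n(1)\ge\dots\ge a_n(n)\ge1$ with sum at most $Kb(n)$,
\end{itemize}
such that $\lim_{n\to\infty}a_n(m)=\infty$ for every $m$. We put $a_n(m)=0$ for $m>n$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{minipage}{12.5cm}
\begin{algorithmic}
\State $n\gets1$
\Loop \Comment{phase $n$}
  \State $X\gets0$; \ $m\gets1$
  \While{$m\le n$ and $X\le b(n)$}
    \State conduct a trial of patience $a_n(m)$ \Comment{returns only if it fails}
    \State add its excess to $X$; \ $m\gets m+1$
  \EndWhile
  \State $n\gets$ the least $n'\ge2n$ with $b(n')\ge2b(n)+X$
\EndLoop
\end{algorithmic}
\end{minipage}
\caption{The strategy $\mathfrak T[b,a]$.}\label{fig:strategy}
\end{figure}

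The strategy $\mathfrak T[b,a]$ is shown in Figure~\ref{fig:strategy}. It guards against decoys in three ways: the most patient trials come first, a phase stops once its total excess passes the budget, and the excess is added to the next budget. Verdicts can be computed from the last position of each marker. So, apart from evaluating the schedule, the strategy needs only $2k+4$ counters.

\subsection{Resolution times}\label{sec:params}

Let $\Bc$ be a BSCC. A path of positive length in $\Bc$ is a \emph{witness} if
\begin{itemize}
\item $\Bc$ is good and the path contains $\me_i$ for some $i$ such that $\Bc$ is $i$-good, or
\item $\Bc$ is bad and the path contains $\mf_i$ for every $i$ such that $\me_i$ occurs in $\Bc$.
\end{itemize}
A path in $\Bc$ that contains a witness is itself a witness, and it is good if and only if $\Bc$ is good. Let $w(\Bc)\ge1$ be the maximum, over starting states in $\Bc$, of the expected time until the path becomes a witness.

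\begin{definition}[Resolution times]
Let $\eta$ be the time at which a run enters a BSCC $\Bc$, and put $Z=\eta+w(\Bc)$. For a state $s$ let
\[
T(s)=\max\{\E_s[Z],\ \E_s[Z\mid\text{the run is good}]\},
\]
omitting the second term if the condition has probability $0$. The \emph{initial resolution time} is $T=\lceil T(s_{in})\rceil$, and the \emph{maximal resolution time} is $H=\lceil\max_sT(s)\rceil$. We also put $N=\lceil1/\Pg\rceil$.
\end{definition}

We recall the parameters of \cite{EG23} for comparison. There are four tasks: entering a good BSCC, entering a bad BSCC, completing a witness in a good BSCC, and completing one in a bad BSCC. The first two apply to the states outside the BSCCs from which they are possible, and the last two to the states of the respective BSCCs. The radius of a task is the least $r$ such that it can be done within $r$ steps from each state to which it applies. Its probability is the least probability, over these states, of doing it within $r$ steps. The \emph{progress radius} $\Rm$ is the largest radius and the \emph{progress probability} $\Pm$ is the smallest probability, ignoring tasks that apply to no state.

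\begin{lemma}\label{lem:compare}
$T\le H\le3\Rm/\Pm$.
\end{lemma}
\begin{proof}
Inside a BSCC, each block of $\Rm$ steps is a witness with conditional probability at least $\Pm$. So $w(\Bc)\le\Rm/\Pm$. Conditioned on being good, the run is again a Markov chain. From a state $s$, it is in a good BSCC after $\Rm$ steps with probability at least $\Pm/\Pr_s[\text{good}]\ge\Pm$. So $\E_s[\eta\mid\text{good}]\le\Rm/\Pm$, and likewise for bad runs. Hence $T(s)\le2\Rm/\Pm$ for all $s$.
\end{proof}

For a fair random walk on $\{0,\dots,n\}$ with one good and one bad absorbing end, $H=O(n^2)$ while $\Rm/\Pm\ge2^{n-1}$. A slow region that is rarely entered makes $H$ arbitrarily larger than $T$.

\subsection{Correctness proof}\label{sec:correct}

Fix a chain with $\Pg>0$. A verdict is \emph{correct} if it is positive on a good run or negative on a bad run. Let $\tau$ be the least time from which on all verdicts are correct. The next lemma is proved in Appendix~\ref{app:strategy}.

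\begin{lemma}\label{lem:settle}
We have $\E[\tau]\le32T$ and $\E[\tau\mid\text{good}]\le32T$. For every $j$, we have $\E[\tau\mid s_0\dots s_j]\le32(j+H)$.
\end{lemma}

We regard the infinite run of a trial as sampled in advance.

\begin{lemma}\label{lem:trial}
Consider a trial of patience $t$ with excess $\xi$.
\begin{enumerate}[(a)]
\item W.p.1, if it succeeds then its run is good.
\item If $t\ge T$, it succeeds with probability at least $1/(2N)$.
\item $\E[\xi]\le32T$, and $\E[\xi\mid s_0\dots s_j]\le32(j+H)$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\tau$ is finite w.p.1. For (b), the trial succeeds on every good run with $\tau\le64T$, and $\Pr[\tau\le64T\mid\text{good}]\ge1/2$ by Markov's inequality. For (c), suppose the trial fails at a time $i>64t$. The verdicts at $i-1$ and $i$ differ, so $\tau\ge i$. Thus $\xi\le\tau$ always holds.
\end{proof}

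In particular, a tester who knows $T$ can repeat trials of patience $T$ at cost $O(TN)$.

Now consider an execution of $\mathfrak T[b,a]$. A trial is \emph{long} if its patience is at least $T$, and \emph{short} otherwise. Let $W$ be the number of long trials started, and let $Y$ be their total excess. A phase is \emph{completed} if another phase follows it.

\begin{lemma}\label{lem:phases}
We have $\Pr[W>i]\le(1-1/(2N))^i$ for all $i\ge0$, and $\E[Y]\le64TN$. Moreover:
\begin{enumerate}[(a)]
\item if a short trial is started in phase $n$, then $a_n(W+1)<T$;
\item if phase $n$ is completed, then $a_n(W+1)<T$ or $b(n)<Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The earlier trials determine whether a trial is started and what its patience is, and its run is independent of them. So Lemma~\ref{lem:trial} gives the tail bound and $\E[Y]\le32T\,\E[W]\le64TN$.

If all long trials on the list $a_n$ are started, there are at most $W$ of them, and so $a_n(W+1)<T$. Long trials come first, which proves (a). If a completed phase omits a long trial, then it consists of long trials only and ends with $b(n)<X\le Y$.
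\end{proof}

\begin{theorem}
For every schedule, $\mathfrak T[b,a]$ is a testing strategy for $L$.
\end{theorem}
\begin{proof}
W.p.1 both $W$ and $Y$ are finite. Then only finitely many $n$ satisfy the conclusion of Lemma~\ref{lem:phases}(b). So some trial succeeds, and Lemma~\ref{lem:trial}(a) applies.
\end{proof}

\section{Quantitative analysis}\label{sec:quant}

We consider bounds $F(t,h,m)$, defined for positive integers $t,h,m$ with $t\le h$.

\begin{definition}
A bound $F$ is \emph{regular} if it is nondecreasing in each argument, $F(2t,2h,2m)=O(F(t,h,m))$, and $F(t,h,m)\ge tm$. A testing strategy \emph{achieves} $F$ if $\E[S]=O(F(T,H,N))$ uniformly over all chains with $\Pg>0$.
\end{definition}

The requirement $F\ge tm$ loses nothing for mixed languages, as we note in Section~\ref{sec:lower}. For a regular $F$ and $\eps>0$, put $b(n)=F(1,1,n)$ and
\[
A^\eps_n(m)=\sup\Big\{t\in\Np:\ F(t,h,m)\le\eps\max\big\{b(n),\,\min\{h,tn\}\big\}\text{ for some }h\ge t\Big\},
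\]
with $\sup\emptyset=0$. The term $b(n)$ is the time allowed for inspecting $n$ runs, and $\min\{h,tn\}$ is the length of a decoy that can hide among $n$ runs. If $F(t,h,m)$ is much smaller than either, the strategy must conduct about $m$ trials of patience $t$ before it spends that time or takes that risk. The theorem says that the only obstacle is to fit all these trials into the budget.

\begin{theorem}[Achievable bounds]\label{thm:main}
Let $L$ be a mixed $\omega$-regular language and $F$ a regular bound. The following are equivalent.
\begin{enumerate}[(i)]
\item Some randomised testing strategy achieves $F$.
\item For some $\eps>0$ we have $\sum_{m\ge1}A_n^\eps(m)=O(F(1,1,n))$, uniformly in $n\ge1$.
\item Some strategy $\mathfrak T[b,a]$ achieves $F$.
\end{enumerate}
The implication (ii)$\Rightarrow$(iii) holds for every $\omega$-regular $L$, with constants independent of $L$.
\end{theorem}

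Clearly (iii) implies (i). We prove the other implications in the next two subsections.

\subsection{Quantitative analysis of the strategies with budgets}

\begin{proposition}\label{prop:upper}
Fix a schedule with constant $K$ and a chain with $\Pg>0$. Put $v(n)=\max\{b(n),\min\{H,Tn\}\}$. Let $\Phi\colon\Np\to[1,\infty)$ be nondecreasing with $\Phi(2m)\le K'\Phi(m)$, and suppose that for all $n$ and $m$
\begin{equation}\label{eq:cover}
a_n(m)<T\quad\Longrightarrow\quad v(n)\le\Phi(m).
\end{equation}
Then $\mathfrak T[b,a]$ has cost $O(TN+\Phi(N))$, with a constant depending only on $K$, $K'$ and $b(1)$.
\end{proposition}
\begin{proof}
Put $V=\Phi(W+1)$. We have $\Phi(m)\le K'(1+m/N)^{\log K'}\Phi(N)$ for all $m$, so the tail bound of Lemma~\ref{lem:phases} gives $\E[V]=O(\Phi(N))$. By that lemma and \eqref{eq:cover},
\begin{align}
v(n)&\le V &&\text{if a short trial is started in phase $n$,}\label{eq:short}\\
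b(n)&\le\max\{V,Y\} &&\text{if phase $n$ is completed.}\label{eq:completed}
\end{align}
We first bound the excess of short trials, and then the budget of the last phase.

\smallskip\noindent\emph{Phases with $Tn\le H$.}
Let $W_1$ be the number of short trials in such phases, and $Y_1$ their total excess. If such a phase contains a short trial, then $n\le V/T$ by \eqref{eq:short}. Phase $n$ has at most $n$ trials, and $n$ at least doubles from one phase to the next. Hence $W_1\le2V/T$. The earlier trials determine whether a trial counts towards $W_1$, so Lemma~\ref{lem:trial}(c) yields
\[
\E[Y_1]\le32T\,\E[W_1]\le64\,\E[V].
\]

\noindent\emph{Phases with $Tn>H$.}
Give a short trial in such a phase the \emph{weight} $u=b(n)+H$. Here $v(n)=\max\{b(n),H\}$, so $u\le2V$ by \eqref{eq:short}. Call the trial \emph{critical} if it executes its run up to time $j=64t+\lceil u\rceil$, where $t$ is its patience. If it is not critical, its excess is at most $u\le2V$.

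Being critical is determined by the earlier trials and by $s_0\dots s_j$. Since $t<T\le H\le u$, we have $j\le65u$. By Lemma~\ref{lem:trial}(c), at the moment a trial becomes critical its conditional expected excess is at most $32\cdot66\,u$.

If a critical trial fails, its excess is at least $u>b(n)$. So it ends its phase, and every later phase $n'$ has
\[
b(n')+H\ge2b(n)+u+H=2u+b(n)\ge 2u.
\]
The weights of successive critical trials therefore at least double, and their sum is at most $4V$. It follows that the total excess $Y_2$ of the critical trials satisfies $\E[Y_2]\le32\cdot66\cdot4\,\E[V]$.

\smallskip\noindent\emph{The last budget.}
Put $\Xi=Y+Y_1+Y_2+2V$. We have shown that $\E[\Xi]=O(TN+\Phi(N))$ and that every trial has excess at most $\Xi$. Let phase $n$ be completed with total excess $X$, and let $n'$ be the next phase. Then $b(n)\le\Xi$ by \eqref{eq:completed}. Also $X\le b(n)+\Xi\le2\Xi$, because the total excess was at most $b(n)$ before the final trial of the phase. Either $n'=2n$, or $b(n'-1)<2b(n)+X$ and $n'\le2(n'-1)$. In both cases
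\[
b(n')\le K(2b(n)+X)\le4K\Xi.
\]
So the last phase $n^*$ satisfies $b(n^*)\le\max\{b(1),4K\Xi\}$.

A failed trial of patience $t$ and excess $\xi$ takes at most $65t+\xi$ steps, including the restart. A completed phase thus takes at most $65Kb(n)+X\le33Kb(n')$ steps, and the failed trials of the last phase take at most $66Kb(n^*)$. Budgets at least double, so $S\le132Kb(n^*)$. Taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(iii)]
Decreasing $\eps$ preserves (ii), so assume $\eps<1$. The function $A_n^\eps(m)$ is nonincreasing in $m$. For fixed $m$ it tends to infinity with $n$, because $b(n)$ does. It vanishes for $m>n$, since then $F(t,h,m)\ge\max\{b(n),tn\}$. By (ii), setting $a_n(m)=\max\{1,A_n^\eps(m)\}$ for $m\le n$ defines a schedule with budget $b$.

If $a_n(m)<T$, then $A_n^\eps(m)<T$, and so $F(T,H,m)>\eps v(n)$. Apply Proposition~\ref{prop:upper} with $\Phi(m)=F(T,H,m)/\eps$, and recall that $TN\le F(T,H,N)$.
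\end{proof}

\subsection{Optimality of the strategies with budgets}\label{sec:lower}

A \emph{lasso} of size $|u|+|v|$ is a word $uv^\omega$. In this subsection constants may depend on $\Ac$.

\begin{lemma}\label{lem:words}
If $L$ is mixed, there are lassos $x\notin L$ and $y\in L$, and for each $j\ge1$ lassos $x_j\in L$ and $y_j\notin L$ of size $O(j)$, all with the same first letter, such that $x_j$ agrees with $x$, and $y_j$ with $y$, on the first $j+1$ letters.
\end{lemma}
\begin{proof}
Let $L_a=L\cap a\Sigma^\omega$ be neither open nor closed. The difference between the closure of $L_a$ and $L_a$ is nonempty and $\omega$-regular, so it contains a lasso $x$. Each prefix of $x$ can be extended to a word of $L$ by a lasso that depends only on the state of $\Ac$ reached. This gives $x_j$. The same argument for $a\Sigma^\omega\setminus L$ gives $y$ and $y_j$.
\end{proof}

A distribution on finitely many lassos with a common first letter defines a chain: the first transition selects a lasso, and the rest of the run spells it out deterministically. The branch of a lasso of size $j$ has $O(j)$ states in the product, so $Z=O(j)$ on it. For $t\le h$ and $m,n\ge1$, put $q=1/(2m)$, $p=1/(2n)$ and $j=\min\{h,tn\}$. We use four chains.
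\[
\begin{array}{l|l|ccc}
&\text{lassos and their probabilities}&T&H&N\\\hline
\mathcal D& x:1&&&\\
\mathcal D'& x_t:q,\quad x:1-q&O(t)&O(t)&2m\\
\mathcal K& y:p,\quad x:1-p&O(1)&O(1)&2n\\
\mathcal K'& y_j:p,\quad x_t:(1-p)q,\quad x:(1-p)(1-q)&O(t)&O(h)&\le4m
\end{array}
\]
In the last row, $\E[Z]=O(t+pj)=O(t)$, and the only good branch is that of $x_t$.

On $\mathcal D'$, each run that reaches length $t$ is good with probability $q$, independently of what the strategy has seen until then. In expectation $2m-1$ bad runs reach length $t$ before a good one does. So every testing strategy has cost at least $tm$ on $\mathcal D'$, which justifies the requirement $F\ge tm$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
Let $\sigma$ achieve $F$. By the table and regularity, there is a constant $C\ge1$ such that $\sigma$ has cost at most $Cb(n)$ on $\mathcal K$, and at most $CF(t,h,m)$ on $\mathcal D'$ and on $\mathcal K'$. Put $\eps=1/(2C)$. Fix $n$ and let $B=\lceil b(n)\rceil$.

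When $\sigma$ is executed on $\mathcal D$, let $U_t$ be the number of runs that reach length $t$ within the first $2B$ steps. When it is executed on $\mathcal K$, let $U_t'$ be the number of runs that reach length $t$ and are eventually restarted. Both are nonincreasing in $t$, and
\begin{equation}\label{eq:total}
\sum_{t\ge1}\big(\E[U_t]+\E[U_t']\big)\le2B+Cb(n).
\end{equation}
Suppose that $F(t,h,m)\le\eps\max\{b(n),j\}$. We claim that $\E[U_t]+\E[U'_t]\ge m$.

\smallskip\noindent\emph{Case 1: $F(t,h,m)\le\eps b(n)$.}
Flag each run of $\mathcal D$ independently with probability $q$. Obtain an execution on $\mathcal D'$ by using the same coins for $\sigma$ and letting the flagged runs spell $x_t$. The two executions agree until a flagged run has reached length $t$.

On $\mathcal D'$ we have $\E[S]\le B/2$, so $S\le B$ with probability at least $1/2$. The last run is flagged w.p.1, and $t\le F(t,h,m)\le B$. So with probability at least $1/2$ some flagged run reaches length $t$ within $2B$ steps. The first such run does the same on $\mathcal D$. The flags are independent of the execution on $\mathcal D$, so the union bound gives $q\,\E[U_t]\ge1/2$. Hence $\E[U_t]\ge m$.

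\smallskip\noindent\emph{Case 2: $F(t,h,m)\le\eps j$.}
Flag each $x$-run of $\mathcal K$ independently with probability $q$. Obtain an execution on $\mathcal K'$ by using the same coins, letting the flagged runs spell $x_t$, and letting the $y$-runs spell $y_j$. Let $G$ be the event that no flagged run reaches length $t$ on $\mathcal K$. W.p.1 every $x$-run on $\mathcal K$ is restarted, so $\Pr[G]\ge1-q\,\E[U'_t]$.

W.p.1 the last run on $\mathcal K$ is a $y$-run, so some $y$-run reaches length $j$. On $G$, the two executions agree until this first happens. On $\mathcal K'$ that run spells $y_j\notin L$, so w.p.1 it is restarted later, and $S\ge j$. Therefore
\[
j\Pr[G]\le CF(t,h,m)\le j/2.
\]
This gives $q\,\E[U'_t]\ge1/2$, and so $\E[U'_t]\ge m$.

\smallskip
By the claim and monotonicity in $t$, the inequality $A^\eps_n(m)\ge t$ implies $m\le\E[U_t]+\E[U'_t]$. With \eqref{eq:total} we conclude that
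\[
\sum_{m\ge1}A^\eps_n(m)=\sum_{t\ge1}\big|\{m:A^\eps_n(m)\ge t\}\big|\le2B+Cb(n)=O(b(n)).\qedhere
\]
\end{proof}

\subsection{The golden ratio}

\begin{corollary}\label{cor:tradeoff}
Let $L$ be mixed and $\alpha,\beta>1$. There is a testing strategy whose cost is both $O((TN)^\alpha)$ and $O((HN)^\beta)$ if and only if $(\alpha-1)\min\{\alpha,\beta\}\ge1$.
\end{corollary}
\begin{proof}
The bound $F=\min\{(tm)^\alpha,(hm)^\beta\}$ is regular, and $b(n)=n^\gamma$ with $\gamma=\min\{\alpha,\beta\}$. It suffices to consider $\eps<1$. If $F\le\eps b(n)$, then $tm\le n$. If $F\le\eps\min\{h,tn\}$, then $(tm)^\alpha\le tn$, because $(hm)^\beta\ge h$. Hence
\[
\sum_mA_n^\eps(m)\le\sum_{m\le n}\frac nm+\sum_{m\ge1}\Big(\frac n{m^\alpha}\Big)^{1/(\alpha-1)}=O\big(n^\gamma+n^{1/(\alpha-1)}\big).
\]
Taking $h=tn$ shows that $A^\eps_n(1)\ge\lfloor(\eps n)^{1/(\alpha-1)}\rfloor$. So condition (ii) holds exactly when $1/(\alpha-1)\le\gamma$.
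\end{proof}

\begin{corollary}\label{cor:golden}
Let $\varphi=(1+\sqrt5)/2$. For every $\omega$-regular $L$, the schedule
\[
b(n)=n^\varphi,\qquad a_n(m)=\big\lceil\max\{n/m,\ n^\varphi/m^{\varphi+1}\}\big\rceil\quad(m\le n)
\]
gives cost $O((TN)^\varphi)$. If $L$ is mixed, no randomised testing strategy has cost at most $g_0(TN)$ for a function $g_0(\ell)=o(\ell^\varphi)$.
\end{corollary}
\begin{proof}
We use $\varphi+1=\varphi^2$ and $\varphi-1=1/\varphi$. The patiences sum to $O(n^\varphi)$, so this is a schedule. If $a_n(m)<T$, then $n<Tm$ and $n<T^{\varphi-1}m^\varphi$; both also hold when $m>n$. Thus $v(n)\le\max\{n^\varphi,Tn\}\le(Tm)^\varphi$, and Proposition~\ref{prop:upper} applies.

Suppose $g_0$ exists, and put $g(\ell)=\ell+\sup_{i\ge1}g_0(i)\min\{1,\ell/i\}^\varphi$. Then $g\ge g_0$, the function $g$ is nondecreasing, $g(2\ell)\le2^\varphi g(\ell)$, and $g(\ell)=o(\ell^\varphi)$. So $F=g(tm)$ is regular and achievable. For $t=\lceil n^\varphi\rceil$ and $h=tn$ we have $F(t,h,1)=o(t^\varphi)=o(tn)$. Hence, for every $\eps$, $A_n^\eps(1)\ge n^\varphi$ for all large $n$. Since $b(n)=o(n^\varphi)$, this contradicts Theorem~\ref{thm:main}.
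\end{proof}

The mixed languages are exactly those that force this exponent. The following is proved in Appendix~\ref{app:quant}.

\begin{proposition}\label{prop:unmixed}
If $L$ is not mixed, some testing strategy has cost $O(TN\log(2TN))$.
\end{proposition}

\subsection{Bounds in terms of progress radius and progress probability}

Recall that $\Lambda=\Rm/(\Pm\Pg)$.

\begin{theorem}\label{thm:nearlinear}
For every $\omega$-regular $L$ there is one deterministic testing strategy such that
\begin{align*}
\E[S]&=O\big(H+TN\min\{\log(2TN),\ \log^2(2N)\}\big),\quad\text{and}\\
\E[S]&=O_c\big(H+T^{1+1/c}+N^{c+1}\big)\quad\text{for every }c\in\Np.
\end{align*}
In particular, it has cost $O(\Lambda\min\{\log(2\Lambda),\log^2(2/\Pg)\})$ and satisfies \eqref{eq:EG} for every $c$.
\end{theorem}
\begin{proof}
Take $b(n)=n$. For $m\le n$, let $a_n(m)$ be the ceiling of the largest of the numbers
\[
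\frac n{m\log(2n)},\qquad\frac n{m\log^2(2m)},\qquad\frac{n^{c/(c+1)}}{c^2}\quad(c\in\Np,\ m^{c+1}\le n).
\]
The first two expressions sum to $O(n)$ over $m\le n$, and the third contributes at most $n/c^2$ for each $c$. So this is a schedule. If $a_n(m)<T$, then
\[
n=O(Tm\log(2Tm)),\qquad n\le Tm\log^2(2m),\qquad n\le m^{c+1}+(c^2T)^{1+1/c}\ \text{ for all }c.
\]
We have $v(n)\le H+n$, so Proposition~\ref{prop:upper} applies with $\Phi(m)$ equal to $H$ plus any one of these bounds. For the second claim we also use $TN\le T^{1+1/c}+N^{c+1}$. The last sentence follows from Lemma~\ref{lem:compare}.
\end{proof}

The chains of Section~\ref{sec:lower} have $\Rm/\Pm$ much larger than $H$, so optimality in terms of $\Lambda$ needs a different family.

\begin{theorem}\label{thm:loglower}
No randomised testing strategy for $\mathcal R_1$ has cost at most $g(\Lambda)$ for a function $g(\Lambda)=o(\Lambda\log\Lambda)$, even on chains with five states and no marker $\mf_1$.
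\end{theorem}
\begin{proof}
For $1/t\le q\le1/4$, consider the chain with states $s_{in},z,d,u,e$, where only $e$ carries a marker, namely $\me_1$.
\begin{itemize}
\item From $s_{in}$ it moves to $u$ with probability $1/t$, to $d$ with probability $q$, and otherwise to the sink $z$.
\item From $d$ it moves to $u$ with probability $1/t$, and otherwise stays.
\item From each of $u$ and $e$ it moves to $e$ with probability $1/t$, and otherwise to $u$.
\end{itemize}
Then $\Rm=1$, $\Pm=1/t$ and $q\le\Pg\le2q$. A run visits $e$ within $l$ steps with probability at most $l/t^2+q\min\{1,l/t\}^2$.

Suppose $\sigma$ has cost at most $g(\Lambda)$. Let $B$ be a large integer and $\lambda=65B/\log B$. Let $t$ be a power of two in $[B^{0.6},B^{0.9}]$, and put $q=t/\lambda$. Then $1/t\le q\le1/4$ and $\lambda/2\le\Lambda\le\lambda$. So $\E[S]=o(B)$, uniformly in $t$. If $S\le B$, then w.p.1 the run in progress after $B$ steps is never restarted and avoids $z$. From any state, the expected time to reach $\{z,e\}$ is at most $2t+1=o(B)$. By Markov's inequality, $e$ is visited within the first $2B$ steps with probability $1-o(1)$.

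Let $l_1,l_2,\dots$ be the lengths of the runs that $\sigma$ executes in its first $2B$ steps when it is shown no markers. They depend only on its coins, and $\sum_il_i\le2B$. On our chain $\sigma$ behaves in this way until $e$ is visited. The union bound gives
\[
1-o(1)\le\frac{2B}{t^2}+q\,\E\sum_i\min\{1,l_i/t\}^2.
\]
So $\lambda\le2\,\E\sum_i\min\{t,l_i^2/t\}$ for large $B$. There are at least $\frac14\log B$ admissible values of $t$, and the sum of $\min\{t,l^2/t\}$ over all powers of two is at most $4l$. Summing over $t$ gives $\frac14\lambda\log B\le16B$, which contradicts the choice of $\lambda$.
\end{proof}

The strategies $\mathfrak S[f]$ stay polynomially above this bound, whether or not $f$ is monotone.

\begin{proposition}\label{prop:oblivious}
If $\mathfrak S[f]$ has cost $O(\Lambda^\alpha)$ for $\mathcal R_1$, then $\alpha\ge(1+\sqrt3)/2>1.36$.
\end{proposition}
\begin{proof}
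We use only the marker $\me_1$. Fix $n$ and put $t=2\max_{i<n}f(i)$. First let the chain move to a marked sink with probability $1/(2n)$, and otherwise to an unmarked sink. Then $\Lambda=4n^2$. With probability at least $1/2$ the first $n$ runs are bad, and then $S\ge t$. So $t=O(n^{2\alpha})$.

Next let the chain choose uniformly between two branches: $t$ marked states followed by an unmarked sink, and $t$ unmarked states followed by a marked sink. Then $\Lambda=4(t+1)$. The first $n$ runs are all restarted, and those on the first branch last at least $t$ steps. So $nt=O(t^\alpha)$. Letting $n$ grow, the two estimates give $\alpha>1$ and $2\alpha(\alpha-1)\ge1$.
\end{proof}

Finally, our optimality results do not come from partial observability. A \emph{state-observing} strategy, as in \cite{EKKW21}, is also told the name of the current state. Names are arbitrary distinct natural numbers. The following is proved in Appendix~\ref{app:quant}.

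\begin{proposition}\label{prop:white}
Theorems~\ref{thm:main} and~\ref{thm:loglower} and Corollaries~\ref{cor:tradeoff} and~\ref{cor:golden} remain true if randomised state-observing strategies are allowed.
\end{proposition}

\section{Conclusions}

For mixed $\omega$-regular languages, we have determined all regular bounds in $T$, $H$ and $N$ that a testing strategy can achieve. One deterministic scheme with a fixed number of counters achieves each of them, and neither randomisation nor full observability gains more than a constant factor. Not knowing the chain costs a logarithmic factor when time is measured from the worst state. When time is measured from the initial state, it raises the exponent from $1$ to the golden ratio, and no strategy is optimal for both measures. We have not optimised constants or run experiments, and the characterisation does not cover bounds that fail the doubling condition.

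\appendix

\section{Proofs of Section~\ref{sec:strategy}}\label{app:strategy}

\begin{proof}[Proof of Lemma~\ref{lem:settle}]
Condition on a prefix $s_0\dots s_r$ that ends in a BSCC $\Bc$. Put $w=w(\Bc)$ and $d=\lceil2w\rceil\le3w$. By Markov's inequality, $d$ steps from any state of $\Bc$ form a witness with probability at least $1/2$.

Let $l_0=\max\{3,\lceil r/(2d)\rceil\}$. For $l\ge l_0$ the path $\pi_l=s_{2ld}\dots s_{3ld}$ lies in $\Bc$, and it fails to be a witness with probability at most $2^{-l}$. Let $l^*$ be the least $l\ge l_0$ such that $\pi_l,\pi_{l+1},\dots$ are all witnesses. Then
\[
\E[l^*]\le l_0+\sum_{l\ge l_0}(l+1-l_0)2^{-l}=l_0+4\cdot2^{-l_0}\le\frac72+\frac r{2d}.
\]
Let $i\ge3dl^*$ and $l=\lfloor i/(3d)\rfloor$. Since $l\ge3$, we have $3ld\le i<3(l+1)d\le4ld$. So $s_{\lceil i/2\rceil}\dots s_i$ contains the witness $\pi_l$. If also $i\ge2r$, this path lies in $\Bc$, and the verdict at time $i$ is correct. Hence $\tau\le\max\{2r,3dl^*\}$, and
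\[
\E[\tau\mid s_0\dots s_r]\le2r+\tfrac{21}2d+\tfrac32r\le32(r+w).
\]
Applying this at the stopping time $r=\eta$ gives the first two claims, because the prefix up to $\eta$ determines whether the run is good. Applying it at $r=\max\{j,\eta\}$ gives $\E[\tau\mid s_0\dots s_j]\le32(j+\E_{s_j}[Z])\le32(j+H)$.
\end{proof}

\section{Proofs of Section~\ref{sec:quant}}\label{app:quant}

\begin{proof}[Proof of Proposition~\ref{prop:unmixed}]
Let $a$ be the first observation and $L_a=L\cap a\Sigma^\omega$.

Suppose $L_a$ is closed. Restart as soon as $\Ac$ reaches a state from which it accepts no word. W.p.1 a bad run reaches such a state and a good run does not. These states are closed under transitions, and BSCCs are strongly connected. So every state of a bad BSCC has such an automaton component, and a bad run is restarted by time $\eta$. The expected number of runs is at most $N$, so the cost is at most $(T+1)N$.

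Suppose $L_a$ is open. By the dual argument, in a good BSCC the automaton is always in a state from which it accepts every word. Reaching such a state is an observable success. It happens within $2T$ steps with probability at least $1/(2N)$. By \cite{LSZ93}, there is a fixed sequence of cutoffs with the following property: if a run succeeds within $t$ steps with probability at least $p$, the expected total time until a success is $O((t/p)\log(2t/p))$. Use this sequence, and never restart after a success.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:white}]
In all chains used for the lower bounds, the initial state has no incoming transition. Let $\sigma$ be a state-observing testing strategy whose cost is bounded by a finite function of $T,H,N$ and $\Lambda$. It suffices to construct a randomised black-box strategy that is correct on all such chains and obeys the same bound there.

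Let $\sigma_i$ be the black-box strategy that simulates $\sigma$, giving it the name $0$ at the start of each run and independent uniform names from $\{1,\dots,i!\}$ at all other times. A randomised black-box strategy is determined by its conditional restart probabilities after the countably many histories of observations and choices. So a subsequence of $(\sigma_i)$ converges pointwise to a strategy $\sigma_\infty$.

Let $\Mc$ be a chain as above with $\Pg>0$ and $r$ non-initial states, and let $\beta$ be the value of the bound for $\Mc$. For $i\ge r$, form $\Mc_i$ by replacing each non-initial state with $i!/r$ copies, and letting each transition lead to a uniformly random copy of its target. This does not change $T,H,N$ or $\Lambda$. Name the initial state $0$, and name the copies by a uniformly random bijection with $\{1,\dots,i!\}$.

Until a copy is visited twice, each new name is uniform among the unused ones, independently of the underlying states. Within a fixed number $j$ of steps, the probability of a repeated nonzero name tends to $0$, both on $\Mc_i$ and in the simulation $\sigma_i$. So, along the subsequence, the law of the underlying states and choices in the first $j$ steps of $\sigma$ on $\Mc_i$ converges to that of $\sigma_\infty$ on $\Mc$.

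Let $S_j$ be the position of the last restart among the first $j$ steps, or $0$ if there is none. Under $\sigma$ we have $\E[S_j]\le\beta$, and so the same holds under $\sigma_\infty$. Monotone convergence gives $\E[S]\le\beta$ for $\sigma_\infty$. In particular, it restarts finitely often w.p.1.

Under $\sigma$, if the run is in a bad BSCC after $j$ steps, then w.p.1 $S>j$. This event therefore has probability at most $\beta/j$, and the same holds under $\sigma_\infty$. If the last run is bad, the event occurs for all large $j$. By Fatou's lemma this has probability $0$, so $\sigma_\infty$ is correct on $\Mc$.
\end{proof}

\end{document}
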